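\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uk}{\underline{\kappa}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\HE}{\textup{(\textbf{HE})}}
\newcommand{\HL}{\textup{(\textbf{HL})}}
\newcommand{\HRp}{\textup{(\textbf{HR}$_{+}$)}}
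\newcommand{\HRpp}{\textup{(\textbf{HR}$_{++}$)}}

\title{From Duhamel's formula to propagation of chaos\\ for McKean--Vlasov SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the three propagation of chaos theorems of Chaudru de Raynal and Frikha for uniformly elliptic McKean--Vlasov equations with H\"older coefficients. They consist of a Gaussian bound, an error bound of order $1/N$ and a first order expansion for the density of one particle, and of rates for the semigroups and the trajectories. The proof uses neither the Kolmogorov equation on the Wasserstein space nor measure derivatives of a parametrix series. We reveal the particles one at a time along a time grid. The effect of each particle on the non-linear flow is controlled by a Taylor expansion, which follows from Duhamel's formula and the classical bounds on linear heat kernels. The resulting estimates are somewhat stronger than the original ones.
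\end{abstract}

\section*{R\'esum\'e}
Nous donnons une preuve courte des trois th\'eor\`emes de propagation du chaos de Chaudru de Raynal et Frikha. Les particules sont r\'ev\'el\'ees une \`a une, et l'effet de chacune sur le flot non lin\'eaire est contr\^ol\'e \`a l'aide de la formule de Duhamel.

\section{Introduction}

This article concerns the McKean--Vlasov stochastic differential equation in $\R^d$
\begin{equation}\label{MV}
X_t=\xi+\int_0^t b(s,X_s,\mu_s)\,ds+\int_0^t\sigma(s,X_s,\mu_s)\,dW_s,\qquad \mu_t=\mathrm{Law}(X_t),\quad \mu_0=\mu,
\end{equation}
where the Brownian motion $W$ is independent of $\xi$, and the system of $N$ particles
\begin{equation}\label{PS}
X^i_t=\xi^i+\int_0^t b(s,X^i_s,\mu^N_s)\,ds+\int_0^t\sigma(s,X^i_s,\mu^N_s)\,dW^i_s,\qquad \mu^N_t=\frac1N\sum_{i=1}^N\delta_{X^i_t},
\end{equation}
driven by independent copies $(\xi^i,W^i)$ of $(\xi,W)$. For Lipschitz coefficients, a coupling argument shows that the particles behave like independent solutions of \eqref{MV} when $N$ is large; see Sznitman \cite{Sz}.

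Chaudru de Raynal and Frikha \cite{CF} quantified this convergence when $a=\sigma\sigma^*$ is uniformly elliptic and $b$, $a$ and their linear functional derivatives are only H\"older continuous. Their central result \cite[Theorem 3.5]{CF} compares the density of $X^1_t$ with that of $X_t$. It gives a pointwise Gaussian error bound of order $1/N$ and identifies the coefficient of $1/N$. They also obtain rates for functionals of $\mu^N_t$ and for the trajectories \cite[Theorems 3.6 and 3.8]{CF}.

Their proof applies It\^o's formula to the density of \eqref{MV}, seen as a function of the initial time and law. This function must first be shown to be a classical solution of the backward Kolmogorov equation on the Wasserstein space, with two Lions derivatives. That step fills most of \cite{CF} and of its companion \cite{CF0}. A parametrix series is differentiated along a Picard iteration, each derivative is shown to be H\"older continuous in each variable, and a subsequence is extracted. Cavallazzi \cite{Ca} follows the same route for stable noise, and we know of no other proof under the assumptions of \cite{CF}. Other derivations of the rate $1/N$, such as those of Chassagneux, Szpruch and Tse \cite{CST}, Arnaudon and Del Moral \cite{AD}, Delarue and Tse \cite{DT} and Arnese and Lacker \cite{AL}, require smooth coefficients or a constant diffusion matrix.

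We prove the three theorems without using any result of \cite{CF,CF0}. Our first ingredient is a Taylor expansion of the flow $\mu\mapsto\mu_t$. It comes from a single identity, Duhamel's formula \eqref{master} for the difference of two solutions, in which the reference linear equation is arbitrary. Three choices of the reference give the estimates of first, second and third order. Each time, the quantity to be estimated solves a linear Volterra equation of the same type. The continuity of the derivatives then needs no separate estimates, because they are uniform limits of difference quotients. Differentiating a non-linear flow through its linearized forward equation is a known method; see Kolokoltsov \cite{Ko}, Mischler, Mouhot and Wennberg \cite{MMW}, Tse \cite{Ts} and \cite{DT}. What we add is a class of Gaussian bounds that this equation preserves when the diffusion matrix is H\"older continuous and depends on the law.

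Our second ingredient replaces It\^o's formula. We update the interaction only on a time grid, and we reveal the new positions of the particles one at a time. Each new position perturbs the measure by a centred amount of size $1/N$. The linear term of the Taylor expansion therefore has mean zero, and the remainders add up to $O(1/N)$. The initial sampling is one more step of the same kind. Telescoping along the limiting flow is the method of Del Moral \cite[Chapter 7]{DM}. Its use in \cite{AD}, for smooth pairwise drifts and additive noise, is the closest to ours. Replacing one variable at a time is Lindeberg's device, which Jourdain and Tse \cite{JT} applied to functionals of empirical measures.

The estimate on the trajectories then needs only Zvonkin's transform \cite{Zv} for the equation with frozen law, as in Hao, R\"ockner and Zhang \cite{HRZ}. We control the error caused by freezing by applying the weak estimate to a non-negative functional that vanishes at $\mu_t$. A similar idea appears in \cite{AL}.

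Section \ref{sec:prelim} collects what we need about linear equations, and Section \ref{sec:results} states the assumptions and the theorems. The flow is expanded in Section \ref{sec:flow} and the theorems are proved in Section \ref{sec:chaos}. The Appendix contains three Gaussian computations.

\subsection*{Notations}
$\cP$ is the set of probability measures on $\R^d$, $M_q(m)=(\int|x|^q\,dm)^{1/q}$, $\cP_2=\{M_2<\infty\}$, and $W_1,W_2$ are the Wasserstein distances. We write $\la\nu,f\ra=\int f\,d\nu$ and identify a measure with its density. A positive measure $\ell$ has mass $|\ell|$, and $\|\ell\|=\int(1+|x|^2)\,d\ell$. For $0<\alpha\le1$, $[f]_\alpha$ is the H\"older seminorm, and $[f]_0=\sup|f|$.

Let $g(t,x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$. With $\lambda$ the ellipticity constant introduced below, we set
\[
c_0=4\lambda,\qquad c=4c_0,\qquad G_t\ell(z)=\int g(ct,z-x)\,\ell(dx),\qquad G_0\ell=\ell .
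\]
Then $G_sG_t=G_{s+t}$, and $G_r\ell\le 2^{d/2}G_t\ell$ for $t/2\le r\le t$. For fixed $j\geq 0$ and $c'>0$,
\begin{equation}\label{gauss}
(|x|/\sqrt t)^j\,g(c't,x)+g(c't,x+y)\le C\,g(2c't,x)\qquad\text{if } |y|\le\sqrt t .
\end{equation}
The horizon $T$ is fixed. Constants $C$ depend on $T$, $d$, the constants in the assumptions in force and the exponents involved. They never depend on $N$. They depend on an initial law only where we say so.

\section{Preliminaries: differentiation in the measure and linear smoothing}\label{sec:prelim}

\subsection{Linear functional derivatives}
A map $F$ on $\cP$ or $\cP_2$ has the linear functional derivative, or \emph{flat derivative}, $\delta F(m)(y)$ if the following holds. For all $m,m'$ and $\nu=m'-m$, the function $\epsilon\mapsto F(m+\epsilon\nu)$ is $C^1$ on $[0,1]$ with derivative $\la\nu,\delta F(m+\epsilon\nu)\ra$. Higher derivatives are defined by iteration, the new variable being written last. Thus
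\begin{equation}\label{taylor}
F(m+\nu)=F(m)+\la\nu,\delta F(m)\ra+\int_0^1(1-\epsilon)\la\nu\otimes\nu,\delta^2F(m+\epsilon\nu)\ra\,d\epsilon .
\end{equation}
As in \cite{CF}, the derivatives of $b$ and $a$ are normalized to have zero mean under $m$ in their last variable $y$. They are then the derivatives in the direction $\delta_y-m$. For other maps the normalization will not matter. We use the second Lions derivative in its usual form
\[
\partial^2_\mu F(m)(v,v')=\partial_v\partial_{v'}\delta^2F(m)(v,v');
\]
see \cite[Section 5.4.1]{CD} and \cite[Section 2]{CST}.

\subsection{Smoothing properties of linear equations}
A \emph{field} is a function of $(t,x)$ whose values are pairs formed by a vector and a symmetric matrix. Put $\cD f=(\nabla f,\frac12\nabla^2f)$, so that the field $\theta=(b,a)$ has generator $\theta\cdot\cD$. Fix $\eta\in(0,1]$. We call $\theta$ \emph{admissible} if it is bounded, continuous, $\eta$-H\"older in $x$ uniformly in $t$, and $\lambda^{-1}I\le a\le\lambda I$.

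We use the following classical facts about an admissible field. Its martingale problem is well posed \cite{SV}. The transition operators $P_{s,t}$ have a density $p(s,t,x,z)$, which is the sum of Levi's parametrix series and solves the backward equation in $(s,x)$. Moreover,
\begin{equation}\label{hk}
|\nabla_x^kp(s,t,x,z)|\le C(t-s)^{-k/2}g(c_0(t-s),z-x),\qquad k=0,1,2 .
\end{equation}
See \cite[Chapter 1]{Fr}, and \cite[Section 1.2]{LPP} for a version that needs no regularity in time and allows any $c_0>\lambda$. Since $\int\nabla_x^kp\,dz=0$ for $k\ge1$, it follows that
\begin{equation}\label{smooth}
|\nabla^kP_{s,t}f|\le C(t-s)^{(\alpha-k)/2}[f]_\alpha,\qquad k=1,2,\quad 0\le\alpha\le1 .
\end{equation}
The three lemmas of this section are proved in the Appendix.

\begin{lem}\label{lem:hk}
For $k=0,1,2$,
\begin{multline*}
|\nabla_x^kp(s,t,x,z)-\nabla_x^kp(s,t,x,z')|\\
\le \frac{C}{(t-s)^{k/2}}\Big(\frac{|z-z'|}{\sqrt{t-s}}\Big)^{\eta/2}\big\{g(c_0(t-s),z-x)+g(c_0(t-s),z'-x)\big\}.
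\end{multline*}
\end{lem}

The next definition records bounds of this type.

\begin{definition}\label{def:O}
Let $u_t(z)$ be a measurable function on $(0,T]\times\R^d$, $\ell$ a finite positive measure and $\kappa\ge0$. We write $u=O_\kappa(\ell)$, and say that $u$ has \emph{order} $\kappa$ and \emph{size} $\ell$, if
\[
|u_t(z)|\le Ct^{-\kappa/2}G_t\ell(z),\qquad
|u_t(z)-u_t(z')|\le Ct^{-\kappa/2}\Big(\frac{|z-z'|}{\sqrt t}\Big)^{\zeta}\{G_t\ell(z)+G_t\ell(z')\}.
\]
The exponent $\zeta>0$ obeys the same convention as $C$. For a number $L$, the notation $O_\kappa(L)$ means the same with $L$ in place of $G_t\ell$. For a field, the second inequality is required of the matrix component only. We write $u=O^*_\kappa(\ell)$ if $u=O_\kappa(\ell)$ and
\begin{equation}\label{star}
|\la u_t,f\ra|\le C_\alpha|\ell|\,t^{(\alpha-\kappa)/2}[f]_\alpha\qquad\text{for bounded $f$ and } 0\le\alpha\le\kappa\wedge1 .
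\end{equation}
\end{definition}

The case $\alpha=0$ of \eqref{star} is automatic. In $O_\kappa$ one may always decrease $\zeta$ and increase $\kappa$. In a product, orders add and sizes multiply: $O_\kappa(\ell)\,O_{\kappa'}(L)=O_{\kappa+\kappa'}(L\ell)$.

Let $p_x$ denote the function $(t,z)\mapsto p(0,t,x,z)$, let $\nabla p_x$ be its gradient in $x$, and put $\nu P=\int p_x\,\nu(dx)$.

\begin{lem}\label{lem:source}
One has $p_x=O_0(\delta_x)$ and $\nabla p_x=O^*_1(\delta_x)$. With $\ell=|x-x'|^\kappa(\delta_x+\delta_{x'})$,
\[
p_x-p_{x'}=O^*_\kappa(\ell)\quad(0\le\kappa\le1),\qquad
p_x-p_{x'}-(x-x')\cdot\nabla p_{x'}=O^*_\kappa(\ell)\quad(1\le\kappa\le2).
\]
\end{lem}

\begin{lem}\label{lem:K}
Let $w=O_\kappa(\ell)$ be a field, with $\kappa<2$. Then the iterated integral
\[
(\cK w)_t(z)=\int_0^t\Big(\int w_r(y)\cdot\cD_yp(r,t,y,z)\,dy\Big)dr
\]
converges and $\cK w=O^*_\kappa(\ell)$. For bounded $f$, $\la(\cK w)_t,f\ra=\int_0^t\!\int w_r\cdot\cD P_{r,t}f\,dy\,dr$.
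\end{lem}

Let $(m_t)$ be the marginals of a diffusion with admissible field $\theta$, so that $m=m_0P=O_0(m_0)$. Let $P^\circ,\cK^\circ$ belong to another admissible field $\theta^\circ$. Apply It\^o's formula to $P^\circ_{r,t}f$ along the diffusion, with $f$ bounded and Lipschitz. This gives \emph{Duhamel's formula}
\begin{equation}\label{duhamel}
m=m_0P^\circ+\cK^\circ\big(m(\theta-\theta^\circ)\big).
\end{equation}

\section{Overview, assumptions and main results}\label{sec:results}

\subsection{Assumptions and well-posedness}
We write $\Theta(t,x,m)=(b,a)(t,x,m)$, where $a=\sigma\sigma^*$. The assumptions are those of \cite{CF}. All bounds are uniform in the remaining variables.
\begin{itemize}
\item[\HE] $\lambda^{-1}I\le a\le\lambda I$.
\item[\HRp] $\Theta$ is bounded, continuous in $(t,x)$ and $\eta$-H\"older in $x$. It has two bounded flat derivatives on $\cP$, each $\eta$-H\"older in its last variable. The derivatives of $a$ are also $\eta$-H\"older in $x$.
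\item[\HRpp] The same holds with three derivatives.
\item[\HL] $\sigma(t,\cdot,\cdot)$ is Lipschitz on $\R^d\times(\cP_2,W_2)$, and $M_q(\mu)<\infty$ for some $q>4$.
\end{itemize}
Assumptions \HE{} and \HRp{} are always in force. They imply
\begin{equation}\label{ThetaW}
|\Theta(t,x,m)-\Theta(t,x,m')|\le C\,(1\wedge W_1(m,m'))^\eta .
\end{equation}
Hence the coefficients of \eqref{PS} form an admissible field on $\R^{Nd}$. The system is therefore well posed in law and exchangeable. By Lemma \ref{lem:hk}, $X^1_t$ has a continuous density $p^{1,N}(\mu,0,t,\cdot)$.

Equation \eqref{MV} is also well posed in law. This is a result of \cite{CF0}, and Section \ref{sec:wp} contains a proof. Let $\Phi_{s,t}(m)$ be the law at time $t$ of the solution with law $m$ at time $s$. Let $p(m,s,t,x,z)$ be the transition density from $s$ to $t$ of the field $\Theta(r,\cdot,\Phi_{s,r}(m))$. Then $\Phi_{s,t}(m)$ has the density
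\begin{equation}\label{mix}
p(m,s,t,z)=\int p(m,s,t,x,z)\,m(dx).
\end{equation}

\subsection{Propagation of chaos for densities, semigroups and trajectories}
Let $\varepsilon_N$ be $N^{-1/2}$ if $d<4$, $N^{-1/2}\log(1+N)$ if $d=4$, and $N^{-2/d}$ if $d>4$. Set
\[
\mathcal A_sF(m)=\frac12\int\tr\big(a(s,v,m)\,\partial_\mu^2F(m)(v,v)\big)\,m(dv).
\]

\begin{theorem}\label{thm:density}
Assume \HE{} and \HRp. For all $N\ge1$, $\mu\in\cP_2$, $t\in(0,T]$ and $z\in\R^d$,
\begin{equation}\label{main1}
p^{1,N}(\mu,0,t,z)\le C\,G_t\mu(z),\qquad |(p^{1,N}-p)(\mu,0,t,z)|\le\frac CN\,G_t\mu(z).
\end{equation}
Assume in addition \HRpp{} and \HL, and let $\xi^1,\xi^2,\tilde\xi$ be independent with law $\mu$. Then the derivatives below exist and
\begin{align}
(p^{1,N}-p)(\mu,0,t,z)&=\frac1N\E\big[\delta p(\mu,0,t,\xi^1,z)(\xi^1)-\delta p(\mu,0,t,\xi^1,z)(\tilde\xi)\big]\notag\\
&\quad+\frac1{2N}\E\big[\delta^2p(\mu,0,t,\xi^1,z)(\tilde\xi,\tilde\xi)-\delta^2p(\mu,0,t,\xi^1,z)(\tilde\xi,\xi^2)\big]\label{main2}\\
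&\quad+\frac1N\int_0^t\mathcal A_sp(\mu_s,s,t,z)\,ds+\frac1N\mathcal R_N(t,z).\notag
\end{align}
For every $\beta\in(0,\eta)$ there is a constant $C$, which also depends on $M_q(\mu)$, such that
\begin{equation}\label{main3}
\int(1+|z|^2)\,|\mathcal R_N(t,z)|\,dz\le C\,(\varepsilon_N/t)^{\beta/2}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:weak}
Assume \HE{} and \HRp. Let $\mu\in\cP_2$ and $\alpha\in(0,1]$. Let $\phi:\cP_2\to\R$ be continuous, with two flat derivatives such that
\begin{gather*}
|\delta\phi(m)(x)|+|\delta^2\phi(m)(x,x')|\le C_\phi(1+|x|+|x'|+M_2(m)),\\
[\delta\phi(m)]_\alpha\le C_\phi(1+M_2(m)),\qquad[\delta^2\phi(m)(x,\cdot)]_\alpha\le C_\phi(1+|x|+M_2(m)).
\end{gather*}
Then, for $t\in(0,T]$ and with $C$ also depending on $M_2(\mu)$,
\[
|\E\phi(\mu^N_t)-\phi(\mu_t)|\le\frac{C\,C_\phi}N,\qquad\E|\phi(\mu^N_t)-\phi(\mu_t)|\le\frac{C\,C_\phi}{\sqrt N}.
\]
\end{theorem}

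An SDE with bounded drift and bounded, Lipschitz, uniformly elliptic diffusion coefficient has a unique strong solution \cite{Ve}. Under \HL{} we may therefore define $X^i$, and the solution $\bar X^i$ of \eqref{MV}, from the same input $(\xi^i,W^i)$.

\begin{theorem}\label{thm:path}
Assume \HE, \HRp{} and \HL. Then, with $C$ also depending on $M_q(\mu)$,
\[
\sup_{t\le T}\E W_2(\mu^N_t,\mu_t)^2+\max_i\E\sup_{t\le T}|X^i_t-\bar X^i_t|^2\le C\varepsilon_N,\qquad
\E\sup_{t\le T}W_2(\mu^N_t,\mu_t)^2\le C\sqrt{\varepsilon_N}.
\]
\end{theorem}

\begin{remark}
These statements contain Theorems 3.5, 3.6 and 3.8 of \cite{CF}. The bounds there on $p^{1,N}-p$, on $\mathcal R_N$ and on the weak error carry an extra factor $t^{-1+\eta/2}$ or $t^{-1+\alpha/2}$, which is bounded below on $(0,T]$. Some bounds also have extra positive terms. The case $\beta=0$ of their remainder estimate follows from \eqref{main3} with $\beta=\eta/2$. Their bound on $\E\sup_t|X^i_t-\bar X^i_t|^2$ is $C\sqrt{\varepsilon_N}$. They assume \HRpp{} throughout, whereas we need it only for the expansion. We do not reprove their intermediate results on the Kolmogorov equation, since we do not use them.
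\end{remark}

\section{The non-linear forward equation}\label{sec:flow}

We fix $0<\beta<\gamma<\eta$ and write $\uk=(\kappa-\gamma)_+$. In this section the initial time is $0$. For an initial time $s$, the same bounds hold with $t-s$ in place of $t$ and the same constants.

\subsection{Well-posedness and estimates on the coefficients}\label{sec:wp}
The distance $\mathrm d(m,m')=\sup\{\la m-m',f\ra:[f]_0+[f]_\eta\le1\}$ is complete on $\cP$ and metrizes weak convergence. By \HRp, $\Theta$ is Lipschitz in $m$ for this distance. A continuous curve $m=(m_t)$ thus defines an admissible field $\Theta(m):(t,x)\mapsto\Theta(t,x,m_t)$, with constants independent of $m$. Let $\Lambda(m)$ be the curve of marginals of the corresponding diffusion with initial law $\mu$. By \eqref{duhamel} and \eqref{smooth},
\[
\mathrm d(\Lambda(m)_t,\Lambda(m')_t)\le C\int_0^t(t-r)^{-1+\eta/2}\,\mathrm d(m_r,m'_r)\,dr .
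\]
So an iterate of $\Lambda$ is a contraction of $C([0,T];\cP)$. This proves that \eqref{MV} is well posed in law and that $\Phi_{r,t}\circ\Phi_{s,r}=\Phi_{s,t}$. We call a curve $t\mapsto\Phi_{0,t}(m_0)$ a \emph{flow}.

For a continuous curve $m$ we define the fields
\[
(A_mu)_t(x)=\la u_t,\delta\Theta(t,x,m_t)\ra,\qquad B_m[u',u]_t(x)=\tfrac12\la u'_t\otimes u_t,\delta^2\Theta(t,x,m_t)\ra .
\]

\begin{lem}\label{lem:coef}
If $u=O^*_\kappa(\ell)$ and $u'=O_{\kappa'}(\ell')$, then
\[
A_mu=O_{\uk}(|\ell|),\qquad B_m[u',u]=O_{\kappa'+\uk}(|\ell||\ell'|).
\]
Suppose that \HRpp{} holds and that $\sup_tW_1(m_t,m^\circ_t)\le\varrho$. Then $A_m-A_{m^\circ}$ and $B_m-B_{m^\circ}$ satisfy the same bounds, with the order increased by $\beta$ and the size multiplied by $\varrho^\beta$.
\end{lem}

\begin{proof}
Let $\Xi(x,y)$ be an entry of $\delta\Theta(t,x,m_t)(y)$ or of $\delta^2\Theta(t,x,m_t)(y_0,y)$. It is bounded and $\eta$-H\"older in $y$. For entries coming from $a$, it is also $\eta$-H\"older in $x$. A mixed difference in $x$ and $y$ is then at most $C\min(1,|y-y'|,|x-x'|)^\eta$. Hence, for $0\le\alpha\le\gamma$,
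\begin{equation}\label{Xi}
[\Xi(x,\cdot)]_\alpha\le C,\qquad[\Xi(x,\cdot)-\Xi(x',\cdot)]_\alpha\le C|x-x'|^{\eta-\gamma},
\end{equation}
where the second bound concerns $a$ only. Apply \eqref{star} with $\alpha=\kappa\wedge\gamma$. For $B_m$, integrate the result against $|u'_t(y_0)|\,dy_0$. This proves the first claim.

Under \HRpp, $\Xi$ is also $\eta$-H\"older in the measure for $W_1$, because the next flat derivative is $\eta$-H\"older in its last variable. For the difference of the kernels at $m_t$ and $m_t^\circ$, we may therefore add $\varrho$ to the minimum above. This gives \eqref{Xi} with the constant $C\varrho^\beta$ for $\alpha\le\gamma-\beta$. Take $\alpha=\kappa\wedge(\gamma-\beta)$ and note that $\kappa-\alpha\le\uk+\beta$.
\end{proof}

\subsection{The linearized equation}

\begin{lem}\label{lem:lin}
Let $m$ be a flow, let $\cK$ belong to any admissible field, and let $A$ be an average of operators $A_{m'}$. Suppose that $w=O^*_\kappa(\ell)$ and $e=O_{\kappa'}(|\ell|)$, with $\uk\le\kappa'\le\kappa<2$. Then the system
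\begin{equation}\label{lin}
u=w+\cK(mh),\qquad h=Au+e
\end{equation}
has exactly one solution such that $h=O_{\kappa''}(L)$ for some $\kappa''<2$ and some number $L$. It is linear in the data $(w,e)$, and
\[
h=O_{\kappa'}(|\ell|),\qquad u=O^*_\kappa(\ell+|\ell|m_0).
\]
\end{lem}

\begin{proof}
Eliminating $u$ gives $h=e'+\mathcal Vh$. Here $e'=Aw+e=O_{\kappa'}(|\ell|)$ by Lemma \ref{lem:coef}, and
\[
(\mathcal Vh)_t(x)=\int_0^t\la m_r,h_r\cdot\cD P_{r,t}\Xi_t(x,\cdot)\ra\,dr,
\]
where $\Xi_t$ is the kernel of $A$. By \eqref{smooth} and \eqref{Xi}, both $[(\mathcal Vh)_t]_0$ and the $(\eta-\gamma)$-H\"older seminorm of the matrix component of $(\mathcal Vh)_t$ are at most
\[
C\int_0^t(t-r)^{-1+\gamma/2}[h_r]_0\,dr .
\]
By induction, $[(\mathcal V^je')_t]_0\le C^{j+1}|\ell|\,t^{(j\gamma-\kappa')/2}/\Gamma(1+(j\gamma-\kappa')/2)$. So $h=\sum_j\mathcal V^je'$ converges and $h=O_{\kappa'}(|\ell|)$. The same iteration gives uniqueness. The bound on $u$ follows from Lemma \ref{lem:K}, since $mh=O_\kappa(|\ell|m_0)$.
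\end{proof}

The \emph{system at $m$} is \eqref{lin} with $A=A_m$ and with the operator $\cK$ of the field $\Theta(m)$. Let $(u[w],h[w])$ be its solution for the data $(w,0)$. Given $w$ and $w'$, with solutions $(u,h)$ and $(u',h')$, let $(Q[w,w'],V[w,w'])$ be its solution for the data
\[
\tfrac12\cK(uh'+u'h),\qquad\tfrac12\big(B_m[u,u']+B_m[u',u]\big).
\]
Suppose that $w=O^*_\kappa(\ell)$ and $w'=O^*_{\kappa'}(\ell')$, with $\kappa,\kappa'\ge1$ and $\kappa+\kappa'\le2+\beta$. These data then have order $\kappa+\kappa'-\gamma<2$. So the symmetric bilinear map $Q$ is well defined, and
\begin{equation}\label{Qbound}
Q[w,w']=O_{\kappa+\kappa'-\gamma}\big(|\ell'|\ell+|\ell|\ell'+|\ell||\ell'|m_0\big).
\end{equation}
If $\nu,\nu'$ are multiples of differences of elements of $\cP_2$, then $\nu P$ and $\nu'P$ are $O^*_1$ by Lemma \ref{lem:source}. We abbreviate $u[\nu P]$ to $u[\nu]$, and likewise for $h$, $Q$ and $V$.

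\subsection{Taylor expansion of the flow}
Let $m$ and $\bar m$ be flows starting in $\cP_2$. Write
\[
\nu=\bar m_0-m_0=\int(\delta_x-\delta_{x'})\,\pi(dx,dx'),
\]
where $\pi$ is any finite positive measure with a second moment. For $\kappa\in[0,1]$, put
\begin{equation}\label{ell}
\ell=\int|x-x'|^\kappa(\delta_x+\delta_{x'})\,\pi(dx,dx'),\qquad L=|\ell|,\qquad\tilde\ell=\ell+Lm_0 .
\end{equation}
By Lemma \ref{lem:source}, $\nu P=O^*_\kappa(\ell)$ for every admissible field. Let $u=u[\nu]$ and $h=h[\nu]$ be computed at $m$, and set
\[
\Delta=\bar m-m,\qquad H=\Theta(\bar m)-\Theta(m),\qquad R=\Delta-u,\qquad S=H-h .
\]
We shall compare $R$ with the quadratic term at a third flow $m^\circ$, also starting in $\cP_2$. A superscript $\circ$ marks the objects computed at $m^\circ$; in particular $Q^\circ=Q^\circ[\nu,\nu]$. Let $\pi'$ be the sum of optimal couplings for $W_2(m_0,m^\circ_0)$ and $W_2(\bar m_0,m_0^\circ)$. Put
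\[
\varrho=W_2(m_0,m_0^\circ)+W_2(\bar m_0,m_0^\circ),\qquad
\omega=\varrho^\beta m^\circ_0+\int|x-x'|^\beta(\delta_x+\delta_{x'})\,\pi'(dx,dx').
\]
The inequalities of Jensen and Cauchy--Schwarz give
\begin{equation}\label{omega}
|\omega|\le5\varrho^\beta,\qquad\|\omega\|\le C\varrho^\beta\big(1+M_4(m_0)^2+M_4(\bar m_0)^2+M_4(m_0^\circ)^2\big).
\end{equation}

\begin{prop}\label{prop:taylor}
With this notation:
\begin{itemize}
\item[(i)] $\Delta$ and $u$ are $O^*_\kappa(\tilde\ell)$, and $H$ and $h$ are $O_{\uk}(L)$;
\item[(ii)] $R=O^*_{\kappa+\uk}(L\tilde\ell)$ and $S=O_{\kappa+\uk}(L^2)$;
\item[(iii)] under \HRpp, $R-Q^\circ=O_{\kappa+\uk+\beta}(L\varrho^\beta\tilde\ell+L^2\omega)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\theta^\circ$ be any admissible field and let $J=\Theta(m)-\theta^\circ$. Subtracting the formulas \eqref{duhamel} for $\bar m$ and $m$ gives
\begin{equation}\label{master}
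\Delta=\nu P^\circ+\cK^\circ(mH+\Delta H+\Delta J).
\end{equation}
Put $\bar A=\int_0^1A_{m+\epsilon\Delta}\,d\epsilon$ and $\bar B=\int_0^12(1-\epsilon)B_{m+\epsilon\Delta}\,d\epsilon$. By \eqref{taylor},
\begin{equation}\label{Hexp}
H=\bar A\Delta=A_m\Delta+\bar B[\Delta,\Delta].
\end{equation}
All the orders below are at most $2-\gamma+\beta<2$, so Lemmas \ref{lem:K} and \ref{lem:lin} apply.

\medskip\noindent\emph{Step 1: the choice $\theta^\circ=\Theta(\bar m)$.}
Here $J=-H$, so $\Delta=\nu P^\circ+\cK^\circ(mH)$ and $H=\bar A\Delta$. This is a system \eqref{lin}, and $H=O_0(1)$ by \HRp. Lemma \ref{lem:lin} gives (i) for $(\Delta,H)$, as it does for $(u,h)$. In particular, \eqref{star} with $\kappa=\alpha=1$ yields
\begin{equation}\label{lip}
W_1(m_t,\bar m_t)\le CW_1(m_0,\bar m_0).
\end{equation}

\noindent\emph{Step 2: the choice $\theta^\circ=\Theta(m)$.}
Here $J=0$. Subtracting the equations of $(u,h)$ from \eqref{master} and \eqref{Hexp}, we get
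\begin{equation}\label{RS}
R=\cK(\Delta H)+\cK(mS),\qquad S=A_mR+\bar B[\Delta,\Delta].
\end{equation}
By (i), $\cK(\Delta H)=O^*_{\kappa+\uk}(L\tilde\ell)$ and $\bar B[\Delta,\Delta]=O_{\kappa+\uk}(L^2)$. Lemma \ref{lem:lin} gives (ii).

\medskip\noindent\emph{Step 3: the choice $\theta^\circ=\Theta(m^\circ)$.}
Apply (i) with base flow $m^\circ$ and exponent $\beta$. It shows that $m-m^\circ$ and $\bar m-m^\circ$ are $O_\beta(\omega)$, and that $J=O_0(\varrho^\beta)$. By \eqref{lip}, the curves $m+\epsilon\Delta$ stay within $C\varrho$ of $m^\circ$ in $W_1$, so the second part of Lemma \ref{lem:coef} applies to them. Put $\ell'=\varrho^\beta\tilde\ell+L\omega$. Its mass is comparable to $L\varrho^\beta$, and $\varrho^\beta(\ell+Lm^\circ_0)\le\ell'$.

We first compare the linear terms. By \eqref{master} and \eqref{Hexp}, the pair $(\Delta-u^\circ,H-h^\circ)$ solves the system at $m^\circ$ with the data
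\[
w=\cK^\circ\big((\bar m-m^\circ)H+\Delta J\big)=O^*_{\kappa+\beta}(\ell'),\qquad
e=(\bar A-A_{m^\circ})\Delta=O_{\uk+\beta}(L\varrho^\beta).
\]
Therefore
\begin{equation}\label{firstdiff}
\Delta-u^\circ=O^*_{\kappa+\beta}(\ell'),\qquad H-h^\circ=O_{\uk+\beta}(L\varrho^\beta).
\end{equation}

Next, write \eqref{master} with $m_0+\epsilon\nu$ in place of $\bar m_0$. By (ii), the corresponding $\Delta$ and $H$ equal $\epsilon u$ and $\epsilon h$ up to terms of size $O(\epsilon^2)$. By (i), their product has size $O(\epsilon^2)$. Dividing by $\epsilon$ and letting $\epsilon\to0$ gives $u=\nu P^\circ+\cK^\circ(mh+uJ)$. Subtracting this from \eqref{master},
\[
R=\cK^\circ(mS+\Delta H+RJ).
\]
Combine this with the second equation in \eqref{RS}. It shows that $(R-Q^\circ,S-V^\circ)$ solves the system at $m^\circ$ with the data
\begin{align*}
w&=\cK^\circ\big((\Delta-u^\circ)H+u^\circ(H-h^\circ)+(m-m^\circ)S+RJ\big),\\
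e&=(A_m-A_{m^\circ})R+(\bar B-B_{m^\circ})[\Delta,\Delta]+B_{m^\circ}[\Delta-u^\circ,\Delta]+B_{m^\circ}[u^\circ,\Delta-u^\circ].
\end{align*}
We have $u^\circ=O^*_\kappa(\ell+Lm_0^\circ)$. By (i), (ii), \eqref{firstdiff} and Lemma \ref{lem:coef}, each of the eight terms has order at most $\kappa+\uk+\beta$. Those of $w$ have size $L\ell'$, and those of $e$ have size $L^2\varrho^\beta$. Lemma \ref{lem:lin} gives (iii).
\end{proof}

It remains to express $u$ and $Q$ by the derivatives that appear in Theorem \ref{thm:density}.

\begin{cor}\label{cor:deriv}
Let $F(m_0)=p(m_0,0,t,z)$ for $m_0\in\cP_2$, and compute $u$ and $Q$ at the flow issued from $m_0$. Then $F$ has a bounded flat derivative, and $u[\nu]_t(z)=\la\nu,\delta F(m_0)\ra$.

Under \HRpp, both $F$ and $p(\cdot,0,t,x,z)$ have two bounded flat derivatives, and
\[
Q[\nu,\nu]_t(z)=\tfrac12\la\nu\otimes\nu,\delta^2F(m_0)\ra,\qquad
\partial^2_\mu F(m_0)(v,v')=2Q[\nabla p_v,\nabla p_{v'}]_t(z).
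\]
Moreover, $\partial_\mu^2p(m_0,s,t,z)(v,v')$ is continuous in $(m_0,s,z,v,v')$ for $s<t$.
\end{cor}

\begin{proof}
\emph{Step 1: the first derivative.}
By (i) with $\kappa=1$, $F$ is Lipschitz for $W_1$. Together with the flow property and the bound $W_1(\Phi_{s,s'}(m_0),m_0)\le C\sqrt{s'-s}$, this shows that $p(m_0,s,t,z)$ is continuous in $(m_0,s,z)$. The linear form $\nu\mapsto u[\nu]_t(z)$ is also bounded for the $W_1$ norm. By density of finitely supported measures, it is the integral of the function $v\mapsto u[\delta_v-\delta_0]_t(z)$. This function is bounded, as the case $\kappa=0$ shows. By (ii) with $\kappa=0$, for $\nu=m'-m_0$, the quotients $(F(m_0+\epsilon\nu)-F(m_0))/\epsilon$ converge to $u[\nu]_t(z)$ uniformly in $(m_0,m')$. The limit is thus continuous, and the first claim follows.

\medskip\noindent\emph{Step 2: the second derivative.}
Write $u_{m_0}[\nu]$ and $R(m_0,\nu)$ for the values of $u$ and $R$ at $(t,z)$. Let $\nu=m'-m_0$, $\nu'=m''-m_0$ and $\epsilon\le1/2$. Expanding $F(m_0+\epsilon\nu+\epsilon\nu')$ in two ways gives
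\[
\epsilon\big(u_{m_0+\epsilon\nu'}[\nu]-u_{m_0}[\nu]\big)=R(m_0,\epsilon\nu+\epsilon\nu')-R(m_0,\epsilon\nu')-R(m_0+\epsilon\nu',\epsilon\nu).
\]
Apply (iii) to the three terms, with $m_0^\circ=m_0$, $\kappa=0$, $L=O(\epsilon)$ and $\varrho=O(\sqrt\epsilon)$. The right side equals $2\epsilon^2Q[\nu,\nu']_t(z)+O(\epsilon^{2+\beta/2})$. So $2Q$ is the derivative of $u$. As a locally uniform limit of continuous quotients, it is continuous in the measures, the initial time and $z$. By \eqref{Qbound} it is bounded for the $W_1$ norm in each argument. Hence it is represented by the kernel $\delta^2F(m_0)(v,v')=2Q[\delta_v-\delta_0,\delta_{v'}-\delta_0]_t(z)$, which is bounded by (ii).

By Lemma \ref{lem:source}, a difference quotient of $v\mapsto p_v$ with step $\epsilon$ differs from the derivative by a term of order $1+\beta$ and mass $O(\epsilon^\beta)$. By \eqref{Qbound}, the difference quotients of $\delta^2F$ in $v$ and $v'$ thus converge locally uniformly to $2Q[\nabla p_v,\nabla p_{v'}]_t(z)$. This proves the claims on $\partial^2_\mu F$.

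\medskip\noindent\emph{Step 3: the decoupled density.}
Let $p_x,\bar p_x,p^\circ_x$ be the kernels of the three flows, and let $\Delta_x=\bar p_x-p_x$. Duhamel's formula gives the analogue $\Delta_x=\cK^\circ(p_xH+\Delta_xH+\Delta_xJ)$ of \eqref{master}. Put
\[
u_x=\cK(p_xh),\qquad R_x=\Delta_x-u_x,\qquad Q^\circ_x=\cK^\circ(u^\circ_xh^\circ+p^\circ_xV^\circ).
\]
The equations for $\Delta$, $R$, $\Delta-u^\circ$ and $R-Q^\circ$ in the proof of Proposition \ref{prop:taylor} then hold with the subscript $x$, with $p_x,\bar p_x,p^\circ_x$ in place of $m,\bar m,m^\circ$, and without $\nu$. The fields in these equations have already been estimated. By \eqref{duhamel}, $p_x-p^\circ_x$ and $\bar p_x-p_x^\circ$ are $O_0(\varrho^\beta\delta_x)$. For $\kappa=0$, Lemma \ref{lem:K} therefore gives in turn
\begin{gather*}
\Delta_x=O_0(L\delta_x),\qquad R_x=O_0(L^2\delta_x),\\
\Delta_x-u^\circ_x=O_\beta(L\varrho^\beta\delta_x),\qquad R_x-Q^\circ_x=O_\beta(L^2\varrho^\beta\delta_x).
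\end{gather*}
The bounds on $h$ and $V$ for $\kappa=1$ show that $u_x$ and the bilinear form associated with $Q_x^\circ$ are bounded for the $W_1$ norm. The arguments of Steps 1 and 2 now give the two flat derivatives of $p(\cdot,0,t,x,z)$.
\end{proof}

\section{Propagation of chaos}\label{sec:chaos}

The three proofs share the decomposition of Section \ref{sec:scheme}. The expansion in Theorem \ref{thm:density} uses Theorem \ref{thm:path}, which uses Theorem \ref{thm:weak}. Neither of these uses Theorem \ref{thm:density}.

\subsection{Revealing the particles one at a time}\label{sec:scheme}
Fix $N$ and $t\in(0,T]$. For $n\ge2$, let $\tau=t/n$ and $t_k=k\tau$. We define an exchangeable system $Y=(Y^1,\dots,Y^N)$ with empirical measure $\mu^Y$. Start from $Y^i_0=\xi^i$, and put
\[
\hat\mu_r=\Phi_{t_k,r}(\mu^Y_{t_k}),\qquad t_k<r\le t_{k+1}.
\]
Given the past at time $t_k$, let the $Y^i$ move on $[t_k,t_{k+1}]$ as independent diffusions with field $\Theta(\hat\mu)$.

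\begin{lem}\label{lem:scheme}
As $n\to\infty$, the systems can be realized on one probability space so that $\sup_{r\le t}|Y^i_r-X^i_r|$ and $\sup_{0<r\le t}W_2(\hat\mu_r,\mu^N_r)$ tend to $0$ almost surely and in $L^2$.
\end{lem}

\begin{proof}
The coefficients are bounded. So the laws of $Y$ are tight, $\sup_r|Y_r-Y_0|$ is bounded in every $L^j$, and $W_2(\hat\mu_r,\mu^Y_{t_k})\le C\sqrt\tau$ on $(t_k,t_{k+1}]$. By \eqref{ThetaW},
\[
\E|\Theta(r,Y^i_r,\hat\mu_r)-\Theta(r,Y^i_r,\mu^Y_r)|\le C\tau^{\eta/2}.
\]
Every limit law thus solves the martingale problem of \eqref{PS}, which has continuous coefficients and a unique solution. Conclude by Skorokhod's representation and uniform integrability.
\end{proof}

Let $\cF_{k,i}$ be generated by $(Y_r)_{r\le t_{k-1}}$ and by $Y^1_{t_k},\dots,Y^i_{t_k}$; the first family is empty when $k=0$. These $\sigma$-fields increase in the lexicographic order. Given $\cF_{k,0}$, the $Y^i_{t_k}$ are independent. Denote their conditional laws by $\chi^{k,i}$, so that $\chi^{0,i}=\mu$. Set
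\[
m^{k,i}=\E[\mu^Y_{t_k}\mid\cF_{k,i}]=\frac1N\Big(\sum_{j\le i}\delta_{Y^j_{t_k}}+\sum_{j>i}\chi^{k,j}\Big).
\]
Then $m^{0,0}=\mu$, $m^{k,N}=\mu^Y_{t_k}$ and $m^{k+1,0}=\hat\mu_{t_{k+1}}=\Phi_{t_k,t_{k+1}}(m^{k,N})$. The flow property gives the exact identity
\begin{equation}\label{tele}
\hat\mu_t-\mu_t=\sum_{k=0}^{n-1}\sum_{i=1}^N\big[\Phi_{t_k,t}(m^{k,i})-\Phi_{t_k,t}(m^{k,i-1})\big]=\sum_{k,i}\big(u^{k,i}_t+R^{k,i}_t\big).
\end{equation}
Here $u^{k,i}$ and $R^{k,i}$ are the terms of Proposition \ref{prop:taylor} for the initial time $t_k$, the initial laws $m^{k,i-1}$ and $m^{k,i}$, and
\[
\pi=\frac1N\,\delta_{Y^i_{t_k}}\otimes\chi^{k,i},\qquad\kappa=0\ \text{ if } k=0,\qquad\kappa=1\ \text{ if } k\ge1 .
\]
The measure $m^{k,i-1}$ is $\cF_{k,i-1}$-measurable, and $\nu=(\delta_{Y^i_{t_k}}-\chi^{k,i})/N$ is conditionally centred. By Corollary \ref{cor:deriv},
\begin{equation}\label{centred}
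\E[u^{k,i}_t(z)\mid\cF_{k,i-1}]=0 .
\end{equation}
Let $y_k$ be the law of $Y^1_{t_k}$. By exchangeability, $y_k=\E m^{k,i}$ for every $i$. Taking expectations in \eqref{tele} gives
\begin{equation}\label{bias}
y_n-\mu_t=\sum_{k,i}\E R^{k,i}_t .
\end{equation}

We now estimate the sizes \eqref{ell} of the step $(k,i)$. For $k=0$, we have $\ell=(\delta_{\xi^i}+\mu)/N$ and $L=2/N$. For $k\ge1$, put $v=Y^i_{t_{k-1}}$, $\varsigma(y)=1+|y-v|/\sqrt\tau$ and $\varsigma_*=\varsigma(Y^i_{t_k})$. Since $|y-y'|\le\sqrt\tau\,\varsigma(y)\varsigma(y')$, the bounds \eqref{hk} and \eqref{gauss} give, for each fixed $j\ge0$,
\begin{equation}\label{size}
\varsigma^j\chi^{k,i}\le C\,G_\tau\delta_v,\qquad
\ell\le\frac{C\sqrt\tau}N\,\varsigma_*\big(\delta_{Y^i_{t_k}}+\varsigma\chi^{k,i}\big),\qquad L\le\frac{C\sqrt\tau}N\,\varsigma_* .
\end{equation}
In particular, all moments of $\varsigma_*$ given $\cF_{k,i-1}$ are bounded. Conditioning on $\cF_{k,i-1}$, and using $y_k\le CG_\tau y_{k-1}$, we obtain the inequalities between measures
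\begin{equation}\label{envelope}
\E[L\tilde\ell]\le\frac C{N^2}\,\mu\quad(k=0),\qquad\E[L\tilde\ell]\le\frac{C\tau}{N^2}\,G_\tau y_{k-1}\quad(k\ge1).
\end{equation}
For $j=2,4$, define
\[
Z_j=L\|\ell\|+L^2\big(1+M_j(m^{k,i-1})^2+M_j(m^{k,i})^2\big).
\]
Note that $M_j(m^{k,i})\le M_j(m^{k,i-1})+|Y^i_{t_k}|$ and $\E M_j(m^{k,i-1})^j=\E|Y^1_{t_k}|^j$. The same conditioning then gives
\begin{equation}\label{Z}
\big(\E Z_j^{j/2}\big)^{2/j}\le C\big(1+M_j(\mu)^2\big)\,\tau^\kappa N^{-2}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:density}}
\noindent\emph{Step 1: proof of the bounds \eqref{main1}.}
By Proposition \ref{prop:taylor}(ii), $R^{k,i}$ has size $L\tilde\ell$. Its order is $0$ for $k=0$ and $2-\gamma$ for $k\ge1$. Insert \eqref{envelope} into \eqref{bias}, which holds at every grid time $t_j>0$:
\begin{equation}\label{gron}
|y_j-\mu_{t_j}|\le\frac CN\Big(G_{t_j}\mu+\sum_{k=1}^{j-1}\tau\,(t_j-t_k)^{-1+\gamma/2}\,G_{t_j-t_{k-1}}y_{k-1}\Big).
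\end{equation}
We may take $C\ge1$ so large that also $\mu_r\le CG_r\mu$ for all $r$. Choose $\vartheta$ with $C\int_0^\infty r^{-1+\gamma/2}e^{-\vartheta r}dr\le1/2$. Induction on $j$ gives $y_j\le4Ce^{\vartheta t_j}G_{t_j}\mu$. Putting this back into \eqref{gron} gives $|y_n-\mu_t|\le C'N^{-1}G_t\mu$. By Lemma \ref{lem:scheme}, both inequalities between measures pass to the limit $n\to\infty$. The densities are continuous, so \eqref{main1} holds for every $z$.

\medskip\noindent\emph{Step 2: reduction of the expansion to the quadratic terms.}
Assume \HRpp{} and \HL. Constants may now depend on $M_q(\mu)$. Let $f$ be continuous with compact support and $|f(z)|\le1+|z|^2$. It suffices to bound $\la\mathcal R_N(t,\cdot),f\ra$ uniformly in $f$.

Let $Q^{k,i}$ be the term $Q^\circ$ of the step $(k,i)$ for the reference flow $m^\circ=(\mu_r)_{r\ge t_k}$. By Proposition \ref{prop:taylor}(iii) and \eqref{omega},
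\[
|\la R^{k,i}_t-Q^{k,i}_t,f\ra|\le C(t-t_k)^{-(\kappa+\uk+\beta)/2}\varrho^\beta Z_4 .
\]
The map $W_2(\cdot,\mu_{t_k})^2$ is convex, so $\E\varrho^2\le4\,\E W_2(\mu^Y_{t_k},\mu_{t_k})^2$. By Lemma \ref{lem:scheme} and Theorem \ref{thm:path}, this is at most $C\varepsilon_N$ for all $k$ once $n$ is large. Apply the Cauchy--Schwarz inequality and \eqref{Z}, and sum over $(k,i)$. Since $2-\gamma+\beta<2$, identity \eqref{bias} gives, for large $n$,
\begin{equation}\label{reduce}
\Big|N\la y_n-\mu_t,f\ra-\sum_{k=0}^{n-1}q_k\Big|\le C(\varepsilon_N/t)^{\beta/2},\qquad q_k=N^2\,\E\la Q^{k,1}_t,f\ra .
\end{equation}

\noindent\emph{Step 3: the initial term.}
Let $\nu=\delta_{\xi^1}-\mu$. By Corollary \ref{cor:deriv}, $N^2Q^{0,1}_t(z)$ is the coefficient of $\epsilon^2$ in $p(\mu+\epsilon\nu,0,t,z)$. By \eqref{mix}, it equals
\[
\int\la\nu,\delta p(\mu,0,t,x,z)\ra\,\nu(dx)+\frac12\int\la\nu\otimes\nu,\delta^2p(\mu,0,t,x,z)\ra\,\mu(dx).
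\]
Now $\E[\nu\otimes\nu]=\mathrm{Law}(\xi^1,\xi^1)-\mu\otimes\mu$. So $q_0/N$ is the integral of $f$ against the first two terms of \eqref{main2}.

\medskip\noindent\emph{Step 4: the other terms.}
Let $U_r(v)=\int f(z)\,\partial^2_\mu p(\mu_r,r,t,z)(v,v)\,dz$. By Corollary \ref{cor:deriv} and \eqref{Qbound}, $U$ is continuous on $[0,t)\times\R^d$ and
\begin{equation}\label{U}
|U_r(v)|\le C(t-r)^{-1+\gamma/2}\min\big([f]_0,1+|v|^2\big).
\end{equation}
Fix $k\ge1$. Let $v=Y^1_{t_{k-1}}$, and let $\upsilon=Y^1_{t_k}-\E[Y^1_{t_k}\mid\cF_{k,0}]$ be the centred increment. Consider
\[
w=(\delta_{Y^1_{t_k}}-\chi^{k,1})P^\circ,\qquad w'=\upsilon\cdot\nabla p^\circ_v .
\]
By Lemma \ref{lem:source} and \eqref{size}, $w+w'$ is $O^*_1$ with mass at most $C\varsigma_*\sqrt\tau$, and $w-w'$ is $O^*_{1+\beta}$ with mass at most $C(\varsigma_*\sqrt\tau)^{1+\beta}$. Apply \eqref{Qbound} to $Q^\circ[w,w]-Q^\circ[w',w']=Q^\circ[w-w',w+w']$. This gives
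\[
\Big|q_k-\tfrac12\E\tr\big(\upsilon\upsilon^*\,U_{t_k}(v)\big)\Big|\le C[f]_0\,\tau^{1+\beta/2}(t-t_k)^{-1+(\gamma-\beta)/2}.
\]
Since the drift is bounded,
\[
\E[\upsilon\upsilon^*\mid\cF_{k,0}]=\E\Big[\int_{t_{k-1}}^{t_k}a(r,Y^1_r,\hat\mu_r)\,dr\Bigm|\cF_{k,0}\Big]+O(\tau^{3/2}).
\]
Both errors have a sum over $k$ that vanishes as $n\to\infty$. For $k\le n-1$ and $r\in[t_{k-1},t_k]$, we have $t-t_k\ge(t-r)/2$. So Lemma \ref{lem:scheme}, \eqref{U} and dominated convergence yield
\[
\lim_{n\to\infty}\sum_{k=1}^{n-1}q_k=\frac12\int_0^t\E\tr\big(a(r,X^1_r,\mu^N_r)\,U_r(X^1_r)\big)\,dr .
\]
Replacing $\mu^N_r$ by $\mu_r$ changes this integral by at most $C\varepsilon_N^{\beta/2}$, by \eqref{ThetaW}, \eqref{U}, Cauchy--Schwarz and Theorem \ref{thm:path}. Next, replacing the law of $X^1_r$ by $\mu_r$ changes it by at most $C/N$, by \eqref{main1}. What remains is the integral of $f$ against $\int_0^t\mathcal A_rp(\mu_r,r,t,\cdot)\,dr$. Letting $n\to\infty$ in \eqref{reduce} proves \eqref{main3}.\qed

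\subsection{Proof of Theorem \ref{thm:weak}}
We may assume that $C_\phi=1$. Telescope $\phi(\hat\mu_t)-\phi(\mu_t)$ as in \eqref{tele}. By \eqref{taylor}, the term of index $(k,i)$ is $\phi(\bar m_t)-\phi(m_t)=\mathrm I+\mathrm{II}$, where
\[
\mathrm I=\la u_t,\delta\phi(m_t)\ra,\qquad
\mathrm{II}=\la R_t,\delta\phi(m_t)\ra+\int_0^1(1-\epsilon)\la\Delta_t\otimes\Delta_t,\delta^2\phi(m_t+\epsilon\Delta_t)\ra\,d\epsilon .
\]
By \eqref{centred}, the terms $\mathrm I$ are martingale differences. Along a flow, $M_2$ grows by at most a constant. By Cauchy--Schwarz,
\[
\int\big(1+|x|+M_2(m_t)+M_2(\bar m_t)\big)\,G_{t-t_k}\tilde\ell(x)\,dx\le CZ_2^{1/2},\qquad L\le Z_2^{1/2}.
\]
For $k=0$, the growth condition on $\phi$ and the pointwise bounds of Proposition \ref{prop:taylor} therefore give $\mathrm I^2+|\mathrm{II}|\le CZ_2$.

For $k\ge1$, we use the pointwise bounds for $R_t$ and for the first factor $\Delta_t$. We use \eqref{star} for $u_t$ and for the second factor $\Delta_t$; it extends to unbounded H\"older functions by truncation. This gives
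\[
\mathrm I^2+|\mathrm{II}|\le CZ_2\big\{(t-t_k)^{-1+\alpha}+(t-t_k)^{-1+\gamma/2}+(t-t_k)^{-1+\alpha/2}\big\}.
\]
By \eqref{Z}, $\sum_{k,i}\E[\mathrm I^2+|\mathrm{II}|]\le C/N$. Both estimates follow with $\hat\mu_t$ in place of $\mu^N_t$. Finally, $\phi$ is continuous and $|\phi(m)-\phi(\delta_0)|\le C(1+M_2(m)^2)$. So $\phi(\hat\mu_t)\to\phi(\mu^N_t)$ in $L^1$ by Lemma \ref{lem:scheme}.\qed

\subsection{Proof of Theorem \ref{thm:path}}
\noindent\emph{Step 1: the cost of freezing the law.}
We first check that $\delta\Theta$ is $\eta/2$-H\"older in $x$, including its drift component. Let $|x-x'|\le1$, and let $\psi(\epsilon)$ be the difference of the values of $\Theta(r,\cdot,m+\epsilon(\delta_y-m))$ at $x$ and $x'$. Then $|\psi|\le C|x-x'|^\eta$ and $|\psi''|\le C$. Hence $|\psi'(0)|\le C(|x-x'|^\eta/\epsilon+\epsilon)$, and we take $\epsilon=|x-x'|^{\eta/2}$.

Now fix $r$. Put $\varphi(x,m)=|\Theta(r,x,m)-\Theta(r,x,\mu_r)|^2$ and $\phi(m)=\int\varphi(x,m)\,m(dx)$. Then
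\begin{align*}
\delta\phi(m)(y)&=\varphi(y,m)+\int\delta\varphi(x,m)(y)\,m(dx),\\
\delta^2\phi(m)(y,y')&=\delta\varphi(y,m)(y')+\delta\varphi(y',m)(y)+\int\delta^2\varphi(x,m)(y,y')\,m(dx).
\end{align*}
Both are bounded and $\eta/2$-H\"older in their last variable, and $\phi(\mu_r)=0$. Let $D^i_r=\Theta(r,X^i_r,\mu^N_r)-\Theta(r,X^i_r,\mu_r)$. By exchangeability and Theorem \ref{thm:weak},
\begin{equation}\label{freeze}
\E|D^i_r|^2=\E\phi(\mu^N_r)\le C/N .
\end{equation}

\noindent\emph{Step 2: Zvonkin's transform.}
Let $P$ belong to the field $\theta=\Theta(r,x,\mu_r)$, and define
\[
\psi_s=\int_s^Te^{-\vartheta(r-s)}P_{s,r}\big[b(r,\cdot,\mu_r)\big]\,dr,\qquad\Psi_s(x)=x+\psi_s(x).
\]
By \eqref{smooth}, $\nabla^2\psi$ is bounded, and $|\nabla\psi|\le1/2$ for a large constant $\vartheta$. Moreover, $(\partial_s+\theta\cdot\cD)\Psi=\vartheta\psi$. It\^o's formula gives
\begin{align*}
\Psi_t(X^i_t)-\Psi_t(\bar X^i_t)&=\int_0^t\big\{\vartheta\psi_r(X^i_r)-\vartheta\psi_r(\bar X^i_r)+D^i_r\cdot\cD\Psi_r(X^i_r)\big\}\,dr\\
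&\quad+\int_0^t\big\{\nabla\Psi_r(X^i_r)\sigma(r,X^i_r,\mu^N_r)-\nabla\Psi_r(\bar X^i_r)\sigma(r,\bar X^i_r,\mu_r)\big\}\,dW^i_r .
\end{align*}
The left side has norm at least $|X^i_t-\bar X^i_t|/2$. Let $e(t)=\max_i\E\sup_{r\le t}|X^i_r-\bar X^i_r|^2$, which is finite. By Doob's inequality, \HL{} and \eqref{freeze},
\[
e(t)\le\frac CN+C\int_0^t\big\{e(r)+\E W_2(\mu^N_r,\mu_r)^2\big\}\,dr .
\]
Let $\bar\mu^N_r$ be the empirical measure of the $\bar X^i_r$. Then
\begin{equation}\label{tri}
W_2(\mu^N_r,\mu_r)^2\le\frac2N\sum_i|X^i_r-\bar X^i_r|^2+2W_2(\bar\mu^N_r,\mu_r)^2 .
\end{equation}
The $\bar X^i_r$ are independent with law $\mu_r$, and $q>4$. The theorem of Fournier and Guillin \cite[Theorem 1]{FG}, in the form \cite[Theorem 5.8]{CD}, gives $\E W_2(\bar\mu^N_r,\mu_r)^2\le CM_q(\mu_r)^2\varepsilon_N\le C\varepsilon_N$. Gronwall's lemma and \eqref{tri} prove the first estimate.

\medskip\noindent\emph{Step 3: the supremum in time.}
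Divide $[0,T]$ into $n=\lceil\varepsilon_N^{-1/2}\rceil$ equal intervals $[t_k,t_{k+1}]$. Put
\[
o_k=\frac1N\sum_i\sup_{t_k\le r\le t_{k+1}}|\bar X^i_r-\bar X^i_{t_k}|^2 .
\]
Then $\E o_k\le C/n$ and $\operatorname{Var}o_k\le C/(Nn^2)$, so $\E\max_ko_k\le C/n+C(Nn)^{-1/2}$. Therefore
\[
\E\sup_{r\le T}W_2(\bar\mu^N_r,\mu_r)^2\le3\sum_k\E W_2(\bar\mu^N_{t_k},\mu_{t_k})^2+6\,\E\max_ko_k\le C\sqrt{\varepsilon_N}.
\]
Together with \eqref{tri}, this proves the second estimate.\qed

\appendix
\section{Proofs of the Gaussian estimates}

\subsection{Proof of Lemma \ref{lem:hk}}
Let $\hat p(r,t,y,z)$ be the centred Gaussian density with covariance $\int_r^ta(r',z)\,dr'$, evaluated at $z-y$. Put
\[
\mathcal H(r,t,y,z)=\big(b(r,y),\,a(r,y)-a(r,z)\big)\cdot\cD_y\hat p(r,t,y,z).
\]
As the sum of Levi's series, $p$ satisfies
\begin{equation}\label{levi}
p(s,t,x,z)=\hat p(s,t,x,z)+\int_s^t\!\!\int p(s,r,x,y)\,\mathcal H(r,t,y,z)\,dy\,dr .
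\end{equation}
Write $g_z=g(c_0(t-r),z-y)$. By \eqref{gauss}, $\hat p\le Cg_z$ and $|\mathcal H|\le C(t-r)^{-1+\eta/2}g_z$.

Suppose that $|z-z'|^2\le t-r$. Moving $z$ to $z'$ changes $a(r,z)$ by $O(|z-z'|^\eta)$, changes the covariance by $O((t-r)|z-z'|^\eta)$, and translates the Gaussian by $z'-z$. The mean value theorem and \eqref{gauss} give
\[
|\hat p(z)-\hat p(z')|\le C\frac{|z-z'|^\eta}{(t-r)^{\eta/2}}\,g_z,\qquad
|\mathcal H(z)-\mathcal H(z')|\le C\frac{|z-z'|^\eta}{t-r}\,g_z .
\]
When $|z-z'|^2>t-r$, we use the size bounds instead. In both cases $\hat p$ satisfies the estimate of the lemma for $k=0$, and
\[
|\mathcal H(z)-\mathcal H(z')|\le C|z-z'|^{\eta/2}(t-r)^{-1+\eta/4}(g_z+g_{z'}).
\]
Inserting this in \eqref{levi} proves the case $k=0$. For $k=1,2$, write $\nabla^k_xp(s,t,x,z)=\int\nabla_x^kp(s,r,x,y)\,p(r,t,y,z)\,dy$ with $r=(s+t)/2$. Then use \eqref{hk} and the case $k=0$.\qed

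\subsection{Proof of Lemma \ref{lem:source}}
By \eqref{hk}, \eqref{smooth} and Lemma \ref{lem:hk}, $\nabla^kp_x=O^*_k(\delta_x)$ for $k=0,1,2$, even with $c_0$ in place of $c$. The remaining bounds depend on $\kappa$ through the factor $(|x-x'|/\sqrt t)^\kappa$.

For $t\ge|x-x'|^2$, it thus suffices to treat the largest $\kappa$, namely $1$ for the first difference and $2$ for the second. This is Taylor's formula, since \eqref{gauss} lets us move the centre of the Gaussian from a point of $[x,x']$ to $x$.

For $t<|x-x'|^2$, it suffices to treat the smallest $\kappa$. The pointwise bounds on $p_x-p_{x'}$ with $\kappa=0$ follow by estimating each term. The bound \eqref{star} with $\kappa=\alpha$ follows from $|P_{0,t}f-f|\le Ct^{\alpha/2}[f]_\alpha$. The second difference with $\kappa=1$ is then estimated term by term.\qed

\subsection{Proof of Lemma \ref{lem:K}}
Let $\zeta\le\eta$ be a H\"older exponent for $w$, and let $I_r(z)$ be the inner integral. We claim that, with $\varphi(r)=r^{-\kappa/2}t^{-\zeta/2}(t-r)^{-1+\zeta/2}$,
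\begin{equation}\label{claim}
\begin{aligned}
|I_r(z)|&\le C\varphi(r)\,G_t\ell(z),\\
|I_r(z)-I_r(z')|&\le C\varphi(r)\Big(\frac{|z-z'|}{\sqrt{t-r}}\Big)^{\zeta/2}\{G_t\ell(z)+G_t\ell(z')\}.
\end{aligned}
\end{equation}
For the vector component of $w$, this follows directly from \eqref{hk}, Lemma \ref{lem:hk} and $G_{t-r}G_r=G_t$. The same is true of the matrix component when $r\le t/2$.

Consider the matrix component for $r>t/2$. Since $\int\nabla^2_yp(r,t,y,z')\,dy=0$ for every $z'$, we may replace $w_r(y)$ by $w_r(y)-w_r(z)$ in both $I_r(z)$ and $I_r(z')$. By \eqref{gauss},
\begin{align*}
\int|w_r(y)-w_r(z)|\,\frac{g(2c_0(t-r),z-y)}{t-r}\,dy
&\le C\varphi(r)\int\{G_r\ell(y)+G_r\ell(z)\}\,g(c(t-r),z-y)\,dy\\
&\le C\varphi(r)\,G_t\ell(z).
\end{align*}
With \eqref{hk}, this gives the first bound in \eqref{claim}, and hence the second when $|z-z'|^2>t-r$. When $|z-z'|^2\le t-r$, the two Gaussians in Lemma \ref{lem:hk} are at most $Cg(2c_0(t-r),z-y)$, and the same display gives the second bound.

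Since $\kappa<2$, we can integrate \eqref{claim} over $r\in(0,t)$, which yields $\cK w=O_\kappa(\ell)$. Fubini's theorem then gives the formula for $\la(\cK w)_t,f\ra$. For $\alpha>0$, \eqref{smooth} bounds this quantity by
\[
C|\ell|[f]_\alpha\int_0^tr^{-\kappa/2}(t-r)^{-1+\alpha/2}\,dr=C_\alpha|\ell|\,t^{(\alpha-\kappa)/2}[f]_\alpha,
\]
which is \eqref{star}.\qed

\end{document}
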